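\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\E}{\mathbb{E}}
\begin{document}
\title{\sc Landau-type bounds on the partition function of the Hofstadter model at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\large\sc abstract}\end{center}
The partition function of the Hofstadter model, divided by its zero-field value, is shown to lie between two explicit expressions of the form $x/\sinh x$, for every flux $\alpha$ and every temperature. The bounds (i) determine the flux-dependent part of the free energy with relative error $O(\alpha)$, uniformly in the temperature, and (ii) extend to individual Bloch momenta with an explicit correction. At zero temperature the method gives $\|H\|\le4/\sqrt{1+\tan\pi\alpha}$ for $0<\alpha\le1/4$, which improves the estimates of Boca and Zaharescu and of Massar and Spindel.

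\section{Introduction}
The Hofstadter model \cite{Ho} describes a particle on the square lattice with flux $\alpha$ per cell. Its Hamiltonian is
\begin{equation}
H=A+B,\qquad A=S_1+S_1^*,\qquad B=S_2+S_2^*,
\end{equation}
where $S_1,S_2$ are unitary, $S_1S_2=\omega S_2S_1$ and $\omega=e^{-2\pi i\alpha}$. For $\alpha=p/q$ in lowest terms one takes $S_j=e^{ik_j}\bar S_j$. Here $\bar S_1={\rm diag}(1,\omega^{-1},\dots,\omega^{1-q})$, $\bar S_2$ is the cyclic shift, and $k=(k_1,k_2)$ is the Bloch momentum. The partition functions at fixed $k$ and per site are
\begin{equation}
Z(\beta,k)=\Tr e^{-\beta H(k)},\qquad Z(\beta)=\tau(e^{-\beta H}),
\end{equation}
where $\tau(X)=q^{-1}\int_{[0,2\pi]^2}\Tr X(k)\,d^2k/(2\pi)^2$. The trace $\tau$ satisfies $\tau(S_1^mS_2^n)=\delta_{m0}\delta_{n0}$, and this rule defines it for irrational $\alpha$. It is invariant under $S_j\to e^{i\phi_j}S_j$ and under $(S_1,S_2)\to(S_2,S_1^*)$.

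From the Peierls and Golden--Thompson inequalities, Moroz \cite{Mo} obtained
\begin{equation}
\max\big(\Tr e^{-\beta A},\Tr e^{-\beta B}\big)\le Z(\beta,k)\le\frac1q\,\Tr e^{-\beta A}\;\Tr e^{-\beta B}.
\label{moroz}
\end{equation}
Averaging over $k$ gives $I_0(2\beta)\le Z(\beta)\le I_0(2\beta)^2$, with $I_\nu$ the modified Bessel function. The last expression is the partition function at $\alpha=0$. Thus (\ref{moroz}) does not measure the effect of the field.

Other work on this trace is of three kinds. First, the density of states and the moments at rational flux are known exactly \cite{WOR,OWW}, through formulas whose complexity grows with $q$. Second, there are weak-field expansions of the spectrum \cite{RB}. Through the area enclosed by a closed walk, these are related to expansions around L\'evy's law $x/\sinh x$ \cite{Le,BCBC,MO} and to local limit theorems on the Heisenberg group \cite{DH,Ka}. Third, there are estimates of $\|H\|=\lim_{\beta\to\infty}\beta^{-1}\ln Z(\beta)$. For $0<\alpha\le1/4$ and $h=\tan\pi\alpha$, Boca and Zaharescu \cite[Theorem 2.1]{BZ} and the uncertainty relation of Massar and Spindel \cite{MS} give, respectively,
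\begin{equation}
\|H\|^2\le8+8\,\frac{1-h}{1+h^2},\qquad \|H\|^2\le16\,\frac{1+h}{1+2h}.
\label{old}
\end{equation}
In the continuum, heat kernels in a variable field can be compared with the Landau kernel \cite{LT,LRW}. We know of no earlier lattice bound that gives the field dependence of $\ln Z$ to leading order at all temperatures. Such a bound is the subject of this paper.

\section{Results}
The function $Z(\beta)$ is even in $\beta$, and even and $1$-periodic in $\alpha$. Also $H(k+(\pi,\pi))=-H(k)$. We therefore take $\beta>0$ and $0<\alpha\le1/2$, and work with $e^{\beta H}$. Put
\begin{equation}
N=\beta\,\frac{I_1(2\beta)}{I_0(2\beta)},\qquad L(x)=\ln\frac{\sinh x}{x}.
\end{equation}
Our main result is that, for all such $\alpha$ and $\beta$,
\begin{equation}
\boxed{\ \frac{g_+N}{\sinh(g_+N)}\ \le\ \frac{Z(\beta)}{I_0(2\beta)^2}\ \le\ \frac{g_-N}{\sinh(g_-N)}\ }
\label{main}
\end{equation}
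where
\begin{equation}
g_+=4\sin\frac{\pi\alpha}{2},\qquad g_-=\frac{2h}{1+h},\qquad h=\min(\tan\pi\alpha,1).
\end{equation}
The upper bound on $Z(\beta)$ is strictly below $I_0(2\beta)^2$ at every flux. The lower bound is strictly above $I_0(2\beta)$ for $\alpha\le1/3$. Stronger fields are treated in Sec.~4.

The two bounds agree to leading order in the flux. Indeed, $g_+\le2\pi\alpha$, and $g_-\ge2\pi\alpha/(1+\pi\alpha)$ for $\alpha\le1/4$. Since $L(x)=\sum_{j\ge1}\ln(1+x^2/\pi^2j^2)$, the ratio $L(x)/x^2$ decreases. Hence
\begin{equation}
\frac{L(2\pi\alpha N)}{(1+\pi\alpha)^2}\le\ln\frac{I_0(2\beta)^2}{Z(\beta)}\le L(2\pi\alpha N),\qquad \alpha\le\tfrac14 .
\label{landau}
\end{equation}
So Landau's formula for the diamagnetic free energy, with $\beta$ replaced by $N$ in the argument of $L$, holds on the lattice with relative error at most $2\pi\alpha$ at every temperature.

The order of this error cannot be reduced. In the representation of $S_1,S_2$ on $L^2(\mathbb R)$, a Gaussian trial state gives $\|H\|\ge4e^{-\pi\alpha/2}$. As $\beta\to\infty$, the ratio of the middle term of (\ref{landau}) to the last tends to $(4-\|H\|)/2\pi\alpha\le1-\pi\alpha/4+O(\alpha^2)$. Moreover, $\tau(H^4)=28+8\cos2\pi\alpha$ shows that any constants admissible in (\ref{main}) obey $g_-\le2\sin\pi\alpha\le g_+$. Both of our constants are therefore optimal to first order in $\alpha$.

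For $\alpha=p/q$ and every Bloch momentum we shall prove
\begin{equation}
q\,I_0(2\beta)^2e^{-L(g_+N)-\varepsilon}\le Z(\beta,k)\le q\,I_0(2\beta)^2e^{-L(g_-N)+\varepsilon},
\label{maink}
\end{equation}
where
\begin{equation}
\varepsilon=\min\Big\{\frac{8\beta^q}{q!},\ 4\beta\Big(1-\cos\frac\pi q\Big)\Big\}.
\end{equation}
For $q\ge50$ one has $\varepsilon\le(22/q)L(g_-N)$. As $1/q\le\alpha$, the relative accuracy $O(\alpha)$ is then uniform in $k$ as well. For these $q$ and all $\beta,k$, the upper bound (\ref{maink}) is strictly better than (\ref{moroz}), and so is the lower bound if $\alpha\le1/4$. Some restriction on $q$ is needed for strictness: at $q=2$, $k=(\pi/2,\pi/2)$ one has $H(k)=0$ and equality in (\ref{moroz}).

Finally, in Sec.~5 we obtain
\begin{equation}
\|H\|^2\le\frac{16}{1+\tan\pi\alpha}=8+8\,\frac{1-h}{1+h},\qquad 0<\alpha\le\tfrac14 .
\label{norm}
\end{equation}
This is an equality at $\alpha=1/4$. For $0<\alpha<1/4$ it is strictly smaller than both bounds (\ref{old}), because $h^2<h$ and $(1+h)^2>1+2h$.

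\section{Representation of the trace and derivation of bounds}
The Taylor series of $Z(\beta)$ shows that $Z$ and $Z'$ are continuous in $\alpha$. We may thus assume that $\alpha$ is rational, so that all operators are matrices depending on $k$. We write
\[
\theta=2\pi\alpha,\qquad \sigma=2\sin\pi\alpha,\qquad s=\beta^2 .
\]

\subsection{Two auxiliary functions}
Let $N(s)=s\,\frac{d}{ds}\ln I_0(2\sqrt s)$, so that $N=N(\beta^2)$. In terms of the positive zeros $j_l$ of $J_0$,
\[
N(s)=\sum_l\frac{4s}{j_l^2+4s},
\]
which is increasing and concave. Bessel's equation reads $N'=1-N^2/s$. Define $\eta=sN'/N$. Then
\begin{equation}
s=N^2+\eta N,\qquad \frac12\le\eta\le\min\Big(1,\ \frac12+\frac1{4N}\Big).
\label{eta}
\end{equation}
Bounds of this type go back to Amos \cite{Am}. To check them, note that concavity gives $0<\eta\le1$. The quantity $P=(\eta-\frac12)N=s-N^2-N/2$ starts at $0$ and obeys $dP/dN=\frac12-2P/\eta$, so it cannot leave $[0,\frac14]$. It follows also that
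\begin{equation}
\max\big(\beta-\tfrac12,\ \tfrac12\min(\beta,\beta^2)\big)\le N\le\min(\beta,\beta^2).
\label{Nb}
\end{equation}

Next let $\psi(z)=z\coth z-1=zL'(z)$ for $z>0$. It increases from $0$ to $\infty$, so we may define a function $T$ by $T(\psi(z))=z^2/\psi(z)$, with $T(0)=3$. We need two properties.

\medskip
(a) {\em $1/T$ is a decreasing convex function of $\psi$.} With $v=z^2$,
\[
\frac1T=\sum_{j\ge1}\frac2{v+\pi^2j^2},\qquad \psi=\sum_{j\ge1}\frac{2v}{v+\pi^2j^2}.
\]
Hence $-d(1/T)/d\psi$ is the reciprocal of the mean of $\pi^2j^2$ under the weights $(v+\pi^2j^2)^{-2}$. The logarithmic $v$-derivative of these weights increases with $j$. The mean therefore increases with $v$, which proves (a).

\medskip
(b) {\em $\kappa=T-\psi$ is decreasing, and $2<\kappa\le3$.} From $z\psi'=z^2-\psi^2-\psi$ we get $\kappa=1+z\psi'/\psi$. This exceeds $2$ because $\psi/z=L'$ has positive derivative. Differentiating in $z$,
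\[
z\kappa'=\kappa(3-\kappa)-2\psi(\kappa-2).
\]
Near zero, $\kappa=3-2z^2/15+O(z^4)$. At a first zero of $\kappa'$ we would have $\kappa''\ge0$, whereas the equation gives $z\kappa''=-2\psi'(\kappa-2)<0$. This proves (b). In particular, $T(\psi)/\psi$ decreases.

\medskip
For $g>0$ put $\lambda=L'(gN)\in(0,1)$. At $z=gN$ we have $\psi=gN\lambda$ and $T=gN/\lambda$. Thus $\kappa>2$ and (\ref{eta}) give
\begin{equation}
\frac\lambda N\le\frac g2(1-\lambda^2),\qquad \frac\lambda2\le\eta\lambda\le\frac\lambda2+\frac g8(1-\lambda^2).
\label{lam}
\end{equation}
We also have
\begin{equation}
\frac d{d\beta}\ln I_0(2\beta)=\frac{2N}\beta,\qquad \frac d{d\beta}L(gN)=g\eta\lambda\,\frac{2N}\beta .
\label{der}
\end{equation}
If $g\le2$, then (\ref{lam}) yields $\eta\lambda<1/2$, and so
\begin{equation}
L(gN)<\frac g2\ln I_0(2\beta)\qquad(0<g\le2).
\label{LI}
\end{equation}
Since $g_+\le2$ for $\alpha\le1/3$, this justifies the comparison with $I_0(2\beta)$ made after (\ref{main}).

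\subsection{The trace as an average over walks}
For complex $a$ and $b>0$ let $Z_{a,b}=\tau(\exp[aS_1+\bar aS_1^*+bB])$. Expand in the Dyson series in $b$. Each term is labelled by times in $[0,1]$ and signs $\pm1$, that is, by an integer-valued step function $x(t)$ with $x(0)=0$. Using $S_2^xS_1S_2^{-x}=e^{i\theta x}S_1$, the term becomes
\[
\exp\Big[\int_0^1\big(ae^{i\theta x(t)}S_1+\bar ae^{-i\theta x(t)}S_1^*\big)dt\Big]\,S_2^{x(1)}.
\]
Its trace vanishes unless $x(1)=0$. Summation gives
\begin{equation}
Z_{a,b}=I_0(2b)\,\E\,I_0(2|a|R),\qquad R=\Big|\int_0^1e^{i\theta x(t)}dt\Big|.
\label{rep}
\end{equation}
Under $\E$, the path has $m$ upward and $m$ downward jumps with probability $b^{2m}/[(m!)^2I_0(2b)]$, and the jump times are independent and uniform. Consequently, for every bounded real function $f$,
\begin{equation}
\E\exp\Big(i\int f\,dx\Big)=\frac{I_0\big(2b\,|\int_0^1e^{if(t)}dt|\big)}{I_0(2b)} .
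\label{char}
\end{equation}

\subsection{The lower bound}
Write $V(f)=\int_0^1f^2dt-(\int_0^1f\,dt)^2$. Comparison through this path variance is used in the continuum in Ref.~\cite{LRW}. On the lattice we apply it twice, once in each direction.

We first show that every integer-valued path satisfies
\begin{equation}
R\ge1-\tfrac12g_+^2V(x).
\label{RV}
\end{equation}
Let $\int x\,dt=j+v$, with $j$ an integer and $0\le v<1$, and put $V_0=v(1-v)$. Then $\int(x-j)(x-j-1)dt=V(x)-V_0\ge0$. For any $\phi$, the sequence
\[
\cos(\theta x+\phi)+\tfrac12\sigma^2(x-j)(x-j-1),\qquad x\in\mathbb Z,
\]
has nonnegative second differences. It therefore lies above the line through its values at $j$ and $j+1$. Averaging along the path and maximizing over $\phi$,
\[
R\ge\sqrt{1-\sigma^2V_0}-\tfrac12\sigma^2\big(V(x)-V_0\big).
\]
By concavity on $0\le V_0\le1/4$, the root is at least $1-4(1-\cos\pi\alpha)V_0=1-\frac12g_+^2V_0$. As $\sigma\le g_+$, (\ref{RV}) follows.

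Since $\ln I_0$ is convex, for $a>0$ and real $r$ we have
\begin{equation}
I_0(2ar)\ge I_0(2a)\,e^{-2N(a^2)(1-r)}.
\label{tan}
\end{equation}
Equations (\ref{rep}), (\ref{RV}) and (\ref{tan}) give
\[
\frac{Z_{a,b}}{I_0(2a)I_0(2b)}\ge\E\,e^{-\gamma V(x)},\qquad\gamma=g_+^2N(a^2).
\]
Let $W$ be an independent standard Brownian bridge on $[0,1]$. For a fixed closed path $x$, the variable $\int W\,dx$ is a centred Gaussian with variance $V(x)$. Hence $e^{-\gamma V(x)}=\E_W\exp(i\sqrt{2\gamma}\int W\,dx)$.

We now average over $x$ by (\ref{char}), with $f=\sqrt{2\gamma}\,W$. Subtracting from $f$ its mean and using $\cos\phi\ge1-\phi^2/2$, we have $|\int e^{if}dt|\ge1-V(f)/2$. A second use of (\ref{tan}) gives
\[
\E\,e^{-\gamma V(x)}\ge\E_W\,e^{-2\gamma N(b^2)V(W)}=\prod_{j\ge1}\Big(1+\frac{\gamma N(b^2)}{\pi^2j^2}\Big)^{-1}.
\]
The equality holds because $V(W)=2\sum_{j\ge1}|\widehat W_j|^2$, where the Fourier coefficients $\widehat W_j$ are independent complex Gaussians with $\E_W|\widehat W_j|^2=(2\pi j)^{-2}$. We conclude that
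\begin{equation}
Z_{a,b}\ge I_0(2a)I_0(2b)\,\frac X{\sinh X},\qquad X=g_+\sqrt{N(a^2)N(b^2)}.
\label{asym}
\end{equation}
For $a=b=\beta$ this is the lower bound in (\ref{main}).

\subsection{The upper bound}
Let $K=\beta H$, $Z=Z(\beta)$ and $\langle X\rangle=\tau(Xe^K)/Z$. The Duhamel two-point function is
\[
(X,X)=Z^{-1}\int_0^1\tau\big(X^*e^{tK}Xe^{(1-t)K}\big)dt .
\]
By symmetry, $S_1,S_1^*,S_2,S_2^*$ have a common expectation $u=Z'/4Z$. Put
\[
n=\beta u,\qquad\delta=1-(S_1,S_1).
\]
We shall derive two inequalities between $n$ and $\delta$ and then eliminate $\delta$.

\medskip
{\em First inequality.} Let $\widetilde\E$ be the path average with the additional weight $I_0(2\beta R)$, normalized. Apply $a\,\partial_a$ and $\partial_a\partial_{\bar a}$ to (\ref{rep}) at $a=b=\beta$. This gives
\[
n=\widetilde\E\,N(sR^2)>0,\qquad 1-\delta=\widetilde\E\,R^2 .
\]
By Jensen's inequality and the concavity of $N(s)$,
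\begin{equation}
n\le N\big(s(1-\delta)\big)\le N\cdot(1-\eta\delta).
\label{first}
\end{equation}
In particular $n\le s$.

Let $Y=(S_1-S_1^*)/2i$. Since $Z_{a,b}$ depends on $a$ only through $|a|$, its second derivative in ${\rm Im}\,a$ at $a=\beta$ equals $\beta^{-1}\partial Z_{a,b}/\partial|a|$. This says that
\begin{equation}
(Y,Y)=\frac n{2s}.
\label{YY}
\end{equation}

{\em Second inequality.} Let $E_i$ be the eigenvalues of $K(k)$, and let $X_{ij}$ be matrix elements in its eigenbasis. Define a positive measure $\mu_X$ on $z\ge0$ by
\[
\int F\,d\mu_X=\frac1{qZ}\int\frac{d^2k}{(2\pi)^2}\sum_{i,j}|X_{ij}|^2\,\frac{e^{E_i}+e^{E_j}}2\,F\Big(\frac{|E_i-E_j|}2\Big).
\]
Then $\int d\mu_X=\frac12\langle X^*X+XX^*\rangle$ and $(X,X)=\int z^{-1}\tanh z\,d\mu_X$. Writing $\mu=\mu_{S_1}$, we have $\mu=\mu_{A/2}+\mu_Y$. Therefore
\begin{equation}
\delta=\int\Big(1-\frac{\tanh z}z\Big)d\mu,\qquad 0\le\delta_Y:=\langle Y^2\rangle-(Y,Y)\le\delta .
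\label{dl}
\end{equation}

Two further moments of $\mu$ follow from the commutation relation. First, $[S_1^*,[S_1,K]]=\sigma^2\beta B$, so
\begin{equation}
4\int z\tanh z\,d\mu=\big\langle[S_1^*,[S_1,K]]\big\rangle=2\sigma^2n.
\label{m1}
\end{equation}
Second, $G=[K,S_1]=\beta S_1[(\bar\omega-1)S_2+(\omega-1)S_2^*]$. Hence
\[
G^*G=s\sigma^2(2-\bar\omega S_2^2-\omega S_2^{*2}),
\]
and $GG^*$ is the same with $\omega$ and $\bar\omega$ exchanged. By symmetry $\langle S_2^2+S_2^{*2}\rangle=2-4\langle Y^2\rangle$, so
\begin{equation}
4\int z^2d\mu=\tfrac12\langle G^*G+GG^*\rangle=s\sigma^2\big(\sigma^2+4\langle Y^2\rangle\cos\theta\big).
\label{m2}
\end{equation}

By (\ref{m1}), $d\nu=(2/\sigma^2n)\,z\tanh z\,d\mu$ is a probability measure. Equations (\ref{YY}), (\ref{dl}) and (\ref{m2}), with $2\cos\theta=2-\sigma^2$, become
\[
\delta=\frac{\sigma^2n}2\int\frac{d\nu}{T(\psi)},\qquad
\bar\psi:=\int\psi\,d\nu=\frac{\sigma^2(s-n)+4s\delta_Y\cos\theta}{2n}.
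\]
Property (a) and Jensen's inequality give $\sigma^2n\le2\delta\,T(\bar\psi)$. This convexity step is in the manner of Falk and Bruch \cite{FB}; see also Ref.~\cite{DLS}. For $\alpha\le1/4$ we have $c:=\cos\theta\ge0$. As $T$ increases and $\delta_Y\le\delta$,
\begin{equation}
\sigma^2n\le2\delta\,T\Big(\frac{\sigma^2(s-n)+4cs\delta}{2n}\Big).
\label{second}
\end{equation}

For $\alpha>1/4$ we have $\cos\theta<0$ and $\sigma^2>2$. Since $T(\psi)/\psi$ decreases, $T(\bar\psi)\le(\sigma^2/2)\,T((s-n)/n)$. Thus (\ref{second}) holds with $(\sigma^2,c)$ replaced by $(2,0)$, the values at $\alpha=1/4$. Only (\ref{first}) and (\ref{second}) are used below, so it is enough to treat $\alpha\le1/4$.

\medskip
{\em Elimination of $\delta$.} Put $g=g_-\in(0,1]$ and $w=1-g+g^2/2$. The definition of $g_-$ gives
\[
\sigma^2=g^2/w,\qquad c=(1-g)/w.
\]
Let $\lambda=L'(gN)$, $M=1-\lambda^2$, $\zeta=\eta\lambda$ and $\rho=1-g\zeta/2$. We claim that
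\begin{equation}
n\le\rho N.
\label{claim}
\end{equation}

Suppose instead that $n>\rho N$. Then (\ref{first}) gives $\delta<g\lambda/2$, and (\ref{second}) gives
\[
\sigma^2\rho N<g\lambda\,T(\psi_1),\qquad\psi_1=\frac{\sigma^2(s-\rho N)+2csg\lambda}{2\rho N}.
\]
Let $\psi_0=gN\lambda$, so that $T(\psi_0)=gN/\lambda$. By (a) and (b), $T(\psi_1)\le T(\psi_0)+\max(0,\psi_1-\psi_0)$. Multiplying by $w/(g^2N)$, we find
\[
\rho<w+\frac{w\lambda}{gN}\max(0,\psi_1-\psi_0).
\]
But $\rho\ge1-g/2\ge w$, so $\psi_1>\psi_0$. Inserting $s=N^2+\eta N$ and multiplying by $\rho$,
\begin{equation}
\rho^2<\rho wM+\frac{g\lambda}2+(1-g)\lambda^2+\frac\lambda N\Big[\frac g2(\eta-\rho)+(1-g)\zeta\Big].
\label{mid}
\end{equation}
Since $\eta-\rho\le1-\rho=g\zeta/2$, the square bracket is at most $w\zeta$. By (\ref{lam}), the last term of (\ref{mid}) is then at most $gMw\zeta/2=(1-\rho)wM$. Therefore
\[
\rho^2<wM+\frac{g\lambda}2+(1-g)\lambda^2=1-g+\frac{g\lambda}2+\frac{g^2M}2 .
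\]
On the other hand, the bounds on $\zeta$ in (\ref{lam}) give
\[
\rho^2=1-g\zeta+\frac{g^2\zeta^2}4\ge1-\frac{g\lambda}2-\frac{g^2M}8+\frac{g^2\lambda^2}{16}.
\]
Together these imply $16(1-\lambda)<g(10-11\lambda^2)$. The left side is positive and $g\le1$, so $11\lambda^2-16\lambda+6<0$. This quadratic has discriminant $-8$, a contradiction. The claim (\ref{claim}) is proved.

As $d\ln Z/d\beta=4n/\beta$, (\ref{der}) shows that (\ref{claim}) is the same as
\begin{equation}
\frac d{d\beta}\ln Z(\beta)\le\frac d{d\beta}\Big[2\ln I_0(2\beta)-L(g_-N)\Big].
\label{energy}
\end{equation}
Integration from $\beta=0$ gives the upper bound in (\ref{main}).

\subsection{Dependence on the Bloch momenta}
Chambers' relation \cite{Ch} states that
\[
\det(E-H(k))=\Delta(E)-\chi,\qquad\chi=2\cos qk_1+2\cos qk_2,
\]
with $\Delta$ independent of $k$. Hence $\Tr e^{\beta H(k)}=F(\chi)$, where
\[
F(\chi)=\oint\frac{e^{\beta E}\Delta'(E)}{\Delta(E)-\chi}\frac{dE}{2\pi i},\qquad
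F'(\chi)=\beta\oint\frac{e^{\beta E}}{\Delta(E)-\chi}\frac{dE}{2\pi i},
\]
and the contour encloses $[-4,4]$. The last integral is the divided difference of $e^{\beta E}$ at the $q$ eigenvalues $e_j$ of $H(k)$. By the Hermite--Genocchi formula it equals $\beta^{q-1}/(q-1)!$ times the mean of $\exp(\beta\sum t_je_j)$ over the simplex $t_j\ge0$, $\sum t_j=1$. By convexity this mean is at most $F/q$. Thus
\[
0\le F'/F\le\beta^q/q!\,.
\]
So $F$ is largest at $k=0$, and $\ln F$ varies by at most $8\beta^q/q!$.

For the other estimate, we may assume $|k_j|\le\pi/q$. In the Gibbs state of $H(0)$ the expectations of $\bar S_1,\bar S_2$ are real, because reflection of the basis fixes $H(0)$ and sends $\bar S_j$ to $\bar S_j^*$. The Peierls--Bogoliubov inequality gives
\[
\ln\frac{\Tr e^{\beta H(k)}}{\Tr e^{\beta H(0)}}\ge\beta\langle H(k)-H(0)\rangle_{k=0}\ge-4\beta\Big(1-\cos\frac\pi q\Big).
\]
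Hence $\ln Z(\beta,k)$ varies by at most $\varepsilon$. The mean of $Z(\beta,k)$ is $qZ(\beta)$, so
\begin{equation}
\big|\ln Z(\beta,k)-\ln[qZ(\beta)]\big|\le\varepsilon .
\label{kdep}
\end{equation}
With (\ref{main}), this proves (\ref{maink}). The same argument for $A$ or $B$ alone shows that $\Tr e^{-\beta A}$ and $\Tr e^{-\beta B}$ lie within a factor $e^{\varepsilon/2}$ of $qI_0(2\beta)$.

Now let $q\ge50$ and $y=5.9N/q$. Then $y\le2\pi N/(q+\pi)\le g_-N$. Property (b) gives $L'(y)\ge y/(3+y)$, whence $L(y)\ge y^2/(6+2y)$. We use (\ref{Nb}) in two ranges. If $\beta\le q/4$, then $y<3/2$ and
\[
L(y)\ge0.96\,\frac{\min(\beta^2,\beta^4)}{q^2},\qquad
\varepsilon\le128\Big(\frac e4\Big)^q\,\frac{\min(\beta^2,\beta^4)}{q^2}.
\]
If $\beta\ge q/4$, then $y\ge5.66\beta/q\ge1.41$ and
\[
L(y)\ge0.9\,\beta/q,\qquad\varepsilon\le2\pi^2\beta/q^2 .
\]
In both ranges $\varepsilon\le(22/q)L(y)$. With (\ref{LI}) we obtain
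\begin{equation}
\varepsilon\le\frac{22}q\,L(g_-N),\qquad\varepsilon\le\frac{65}{q^2}\ln I_0(2\beta).
\label{eps}
\end{equation}

The upper bound in (\ref{moroz}) is at least $qI_0(2\beta)^2e^{-\varepsilon}$. Ours is smaller, since $2\varepsilon<L(g_-N)$. The lower bound in (\ref{moroz}) is at most $qI_0(2\beta)e^{\varepsilon/2}$. Ours is larger for $\alpha\le1/4$, since then $g_+<1.54$, and (\ref{LI}) and (\ref{eps}) give
\[
L(g_+N)+\tfrac32\varepsilon<0.81\ln I_0(2\beta).
\]

\section{Asymmetric hopping and strong fields}
For $H=t_1A+t_2B$, the lower bound is (\ref{asym}) with $a=|\beta t_1|$ and $b=|\beta t_2|$. No upper bound of the same form, with $g_+$ replaced by a positive constant, holds for all $a,b$. Indeed, $Z_{a,b}\ge I_0(2b)$ by (\ref{rep}), whereas $X/\sinh X\to0$ as $b\to\infty$ at fixed $a>0$.

For strong fields or very low temperatures, the lower bound in (\ref{main}) should be supplemented by two simpler ones. The first follows from (\ref{rep}) and the convexity of $I_0(2\beta\sqrt r)$ in $r$:
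\begin{equation}
Z(\beta)\ge I_0(2\beta)\,I_0\big(2\beta\sqrt{\E R^2}\big).
\label{s1}
\end{equation}
Here (\ref{char}) gives
\[
\E R^2=\frac1{I_0(2\beta)}\int_0^1I_0\big(2\beta\sqrt{1-\sigma^2v(1-v)}\big)\,dv\ge\frac1{I_0(2\beta)}.
\]
The bound (\ref{s1}) exceeds $I_0(2\beta)$ at every flux and temperature.

The second is an instance of the Berezin--Lieb inequality \cite{BL}. For any unit vector $\Phi$, $\tau(X)$ is the $k$-average of $(\Phi,X(k)\Phi)$, as one checks on monomials. Jensen's inequality gives $Z(\beta)\ge I_0(2\beta u_1)I_0(2\beta u_2)$ with $u_j=|(\Phi,\bar S_j\Phi)|$. Choosing $\Phi$ with $u_1+u_2\ge\|H\|/2$ and using the convexity of $\ln I_0$,
\begin{equation}
Z(\beta)\ge I_0\big(\beta\|H\|/2\big)^2.
\label{s2}
\end{equation}

It is known that $\|H\|>2.56$ for all $\alpha$ \cite[(1.13)--(1.14)]{BZ}. Use (\ref{s1}) for bounded $\beta$ and (\ref{s2}) for large $\beta$. This gives $\ln Z(\beta)\ge(1+\gamma_0)\ln I_0(2\beta)$ with an absolute constant $\gamma_0>0$. By (\ref{kdep}) and (\ref{eps}), the lower bound in (\ref{moroz}) is thus strictly improved for all $p$, $\beta$ and $k$ once $q$ is sufficiently large.

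\section{Bounds on the derivative of $Z(\beta)$ and on the norm}
Inequality (\ref{energy}) bounds the derivative directly, without passing through difference quotients. It says that
\[
\frac{Z(\beta)}{I_0(2\beta)^2}\,\frac{\sinh(g_-N)}{g_-N}
\]
is a nonincreasing function of $\beta$. In the other direction, the convexity of $\ln Z$ can be used in the same way as that of $Z$ in Ref.~\cite{Mo}. If $Z^-$ and $Z^+$ are the lower and upper bounds on $Z$ from (\ref{main}), then
\[
\frac d{d\beta}\ln Z(\beta)\ge\frac{\ln Z^-(\beta)-\ln Z^+(\beta_1)}{\beta-\beta_1},\qquad 0\le\beta_1<\beta .
\]

At zero temperature, (\ref{first}) and (\ref{second}) give more than (\ref{energy}) does. Let $\alpha\le1/4$. The first inequality in (\ref{first}) and $N(s)\le\sqrt s$ imply $\delta\le D:=1-u^2$. Using $T(\psi)\le\psi+3$ in (\ref{second}), we obtain
\[
\sigma^2u^2\le D(\sigma^2+4cD)+6uD/\beta .
\]
As $\beta\to\infty$, $4u=\langle H\rangle$ tends to $\|H\|$. Now $\sigma^2=4h^2/(1+h^2)$ and $c=(1-h^2)/(1+h^2)$. The limiting inequality is therefore $h^2(1-D)^2\le D^2$, that is, $u^2\le1/(1+h)$. This proves (\ref{norm}) for rational $\alpha$. The norm $\|H\|=\sup_m\tau(H^{2m})^{1/2m}$ is lower semicontinuous in $\alpha$, so (\ref{norm}) holds for irrational $\alpha$ too.

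For any $\beta\ge\beta_1\ge0$ one has $Z(\beta)\le Z^+(\beta_1)e^{(\beta-\beta_1)\|H\|}$. In this way (\ref{norm}), or any other estimate of the norm, can be combined with (\ref{main}) at very low temperatures.

\section{Conclusions}
The bounds (\ref{main}) replace the flux-independent interval $[I_0(2\beta),I_0(2\beta)^2]$ by one whose endpoints both have Landau's form. They fix the diamagnetic free energy to the optimal relative order $O(\alpha)$ at all temperatures [Eq.~(\ref{landau})], and they carry over to each Bloch momentum [Eq.~(\ref{maink})]. The inequalities behind the upper bound also sharpen the estimates (\ref{old}) of the norm throughout $0<\alpha<1/4$ [Eq.~(\ref{norm})].

We have not determined the best constants $g_\pm$ at fixed flux, and our results do not improve the known lower bounds on $\|H\|$ or the upper bounds of Ref.~\cite{BZ} for $\alpha>1/4$. In particular, we leave open whether $g_+$ can be lowered to $2\sin\pi\alpha$, the smallest value allowed by the high-temperature expansion.

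\end{document}
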